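\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,geometry}
\usepackage[round]{natbib}
\usepackage{hyperref}
\setlist[enumerate,1]{label=(\roman*)}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{ass}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\ind}{\mathbf 1}
\newcommand{\term}[1]{\textbf{\textit{#1}}}

\title{Independent Q-Learning in Turn-Based Zero-Sum Games:\\ Convergence for Learners Who Forget}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent This paper proves that two ordinary Q-learners, each treating the other as part of the environment, learn optimal play in every finite turn-based zero-sum stochastic game with discount factor $\gamma<1$. Under the standard conditions on exploration, both tables converge almost surely to the minimax action values. Admissible step sizes include $n^{-\theta}$ with $1/2<\theta<1$, and $c/n$ with $c>1/(1-\gamma)$. With polynomial step sizes, the result extends to undiscounted stopping games with terminal payoffs. The threshold on $c$ is sharp up to a constant factor. In particular, with the sample-average step size $1/n$, learning can fail forever in a deterministic game with three states.
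\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

The simplest way to let two programs learn a competitive game is to give each its own Q-learning algorithm and let them play. Neither needs to know the rules, see the other's actions, or be aware of an opponent. This scheme, independent Q-learning, has been a standard baseline since \citet{tan} and \citet{littman}. Yet the convergence theorem of \citet{watkins} requires a fixed environment, which a learning opponent is not. The difficulty already arises in turn-based zero-sum games, where optimal strategies can be taken pure, so that a greedy learner is at least able to represent one.\footnote{If no position can recur within a play of the game, convergence follows by backward induction. The question concerns games with cycles.} \citet{condon93} showed that players who improve their strategies simultaneously can cycle in such games, and her examples are regularly cited as an obstacle to independent learning \citep{dfg,osz}. The positive results obtained since then replace Q-learning with other algorithms. To our knowledge, whether Q-learning itself converges in these games has remained open.

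We answer this question with two main results. First, independent Q-learning \emph{does} converge to optimal play, at every state and from every initialization, provided that the step sizes discard old observations quickly enough. Second, the proviso is needed. The usual Robbins--Monro conditions, which suffice for one learner, do not suffice for two.

The learners we study are unmodified. Each player keeps a table for her own states. When her turn comes again, she moves the entry she last used toward the payoff collected in the meantime plus the discounted maximum of her current row. Exploration must try every action infinitely often and become greedy in the limit. The players may use different step sizes and exploration rules. We assume neither ergodicity nor comparable visit frequencies across states.

The analysis has two steps. The first shows that underestimation disappears, because no opponent can hold a player below her minimax value. The second, which is the core of the proof, shows that overestimation disappears too. An overestimated action causes a mistake, and the mistake causes the opponent to overestimate her own actions. The largest error can grow around this loop, so the usual contraction argument is unavailable. We instead add up the overestimates of \emph{both} players, dividing each by its step size. A player chooses a bad action greedily only if she overrates it by about as much as the mistake costs. Her update withdraws this amount from the total. The opponent's update puts it back, but only after discounting. The total therefore runs down, however the strategies change.

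Decreasing step sizes work against this argument, since they prolong the influence of old errors. We construct a three-state game in which this effect wins, and the players hand a large overestimate back and forth forever. For step sizes $c/n$, the two results together place the critical value of $c$ at order $1/(1-\gamma)$.

Finally, we apply the argument to players who update in every period, to step sizes indexed by calendar time, and to constant step sizes. In the last case it gives a polynomial bound on the average cost of mistakes.

\paragraph{Related literature.}
Work on learning in zero-sum stochastic games falls into two strands. In the first, the algorithm knows that the game is zero-sum and puts the minimax operator into its update \citep{littman,szlittman,yu}. Convergence then rests on the properties of the operator of \citet{shapley}. An independent learner sees only what the opponent actually did, so these results do not apply to her.

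The second strand designs decentralized algorithms. \citet{dfg} use policy gradients with separated learning rates for the two players. \citet{sayin}, building on \citet{leslie}, come closest to Q-learning. They use smoothed best responses, divide step sizes by action probabilities, and bootstrap from a separate value estimate that moves on a slower timescale. Their exact convergence result also requires every state to be reachable under every sequence of actions. Further guarantees are available for actor--critic and policy-optimization methods \citep{chen,cai,donmez,zhang}, and \citet{asadi} give decoupled PAC algorithms for turn-based reachability games. Most of these papers allow simultaneous moves, which we do not. For turn-based games, we show that the original algorithm converges without these modifications, and we determine up to a constant how fast its step sizes may decrease.

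Methodologically, we use several known devices. The separation of noise from bias and the weighted norm follow \citet{tsitsiklis}. \citet{jin} sum the errors of optimistic Q-learning over visits, and \citet{bai} do so for two players in finite-horizon games with exploration bonuses. \citet{sayin} also track the sum of the two players' value estimates. Clipping errors at a threshold below the smallest action gap appears in \citet{simchowitz}. \citet{xuzhao} show, for memoryless Bertrand learners, that greedy play wears down inflated Q-values even while actions cycle, and our main inequality is a quantitative statement of this kind. For a single learner, the step size $1/n$ is known to be slow \citep{evendar}. Our example shows that for two learners it can prevent convergence altogether.

\section{Model}\label{sec:model}

A finite set of states is partitioned into $S_1$ and $S_2$. At $s\in S_i$, player $i$ chooses an action from a finite set. We write $e=(s,a)$ for a state--action pair and $N$ for the number of pairs. After $e_t=(s_t,a_t)$ is played in period $t$, a triple $(R_t,\Gamma_t,s_{t+1})$ is drawn from a law that depends only on $e_t$. Here $R_t$ is a payment from player 2 to player 1, and $\Gamma_t\in[0,1]$ discounts everything that follows. Put $\Gamma_{t,u}=\Gamma_t\cdots\Gamma_{u-1}$, with $\Gamma_{t,t}=1$. Player 1 maximizes, and player 2 minimizes, the expectation of $\sum_t\Gamma_{0,t}R_t$. During learning, $\Gamma_t=0$ ends an \term{episode}, and the next one starts at $s_{t+1}$.

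\begin{ass}[Games]\label{ass:game}
There is $M>0$ such that $|R_t|\le(1-\Gamma_t)M$, and one of the following holds:
\begin{enumerate}
\item (discounted) $\Gamma_t\le\gamma$ for a constant $\gamma\in(0,1)$;
\item (stopping) $\Gamma_t\in\{0,1\}$, and from every state the episode ends almost surely, whatever the players do.
\end{enumerate}
\end{ass}

\begin{example}[Discounted Games]
Every finite turn-based zero-sum game with bounded random payments and discount factor $\gamma$ satisfies (i). It may have terminal states, and its transitions may be deterministic.
\end{example}

\begin{example}[Simple Stochastic Games]
Case (ii) describes undiscounted games that are sure to end and pay only at the end. It includes the stopping simple stochastic games of \citet{condon92}.
\end{example}

Let $\sigma(s)=1$ on $S_1$ and $\sigma(s)=-1$ on $S_2$. The game has a value $v$ with $|v|\le M$. From the mover's point of view, the \term{minimax action values} and state values are
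\[
Q^*(s,a)=\sigma(s)\,\E\bigl[R_t+\Gamma_tv(s_{t+1})\mid e_t=(s,a)\bigr],\qquad V^*(s)=\sigma(s)v(s).
\]
They satisfy $V^*(s)=\max_aQ^*(s,a)$, and a strategy that uses only maximizing actions is optimal \citep{shapley,condon92}. The \term{gap} of a pair is $g(s,a)=V^*(s)-Q^*(s,a)\in[0,2M]$. Let $\Delta$ be the smallest positive gap, or $\Delta=1$ if there is none.

Let $h(e)$ be the supremum of $\E[\sum_{u\ge0}\Gamma_{0,u}\mid e_0=e]$ over all ways of choosing the later actions. It is finite under Assumption~\ref{ass:game}. Put $\bar h(s)=\max_ah(s,a)$ and $H=\max_eh(e)$, so that $1\le h\le H$.

\paragraph{Updating rule.}
Each player holds one number for each of her own pairs. We write the two tables as a single array $Q_t$, taken at the moment when $a_t$ is chosen, and put $V_t(s)=\max_aQ_t(s,a)$. Let $t^+$ be the next period in which the mover of period $t$ moves again.\footnote{If she never does, put $t^+=\infty$ and $\Gamma_{t,\infty}=0$. If the episode ends before $t^+$, she may equally well update at its end, since she does not consult her table in between.} Her \term{target} is
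\begin{equation}\label{eq:target}
Y_t=\sigma(s_t)\sum_{u=t}^{t^+-1}\Gamma_{t,u}R_u+\Gamma_{t,t^+}V_t(s_{t^+}).
\end{equation}
On arriving at $s_{t^+}$, she sets
\begin{equation}\label{eq:update}
Q_{t^+}(e_t)=(1-\alpha_t)Q_t(e_t)+\alpha_tY_t
\end{equation}
and leaves her other entries unchanged. The initial table is arbitrary. Enlarging $M$, we assume $|Q_0|\le M$, and then $|Y_t|\le M$ and $|Q_t|\le M$ throughout.

\begin{ass}[Step Sizes]\label{ass:step}
If $t$ is the $n$th play of $e$, then $\alpha_t=\alpha(e,n)\in(0,1]$. Each sequence $\alpha(e,\cdot)$ is deterministic and nonincreasing, with $\sum_n\alpha(e,n)=\infty$ and $\sum_n\alpha(e,n)^2<\infty$.
\end{ass}

An entry with step size $\alpha$ remembers roughly its last $1/\alpha$ targets. The \term{retention index} measures how fast this memory grows:
\[
\kappa=\max_e\ \limsup_{n\to\infty}\Bigl(\frac1{\alpha(e,n+1)}-\frac1{\alpha(e,n)}\Bigr).
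\]
Polynomial step sizes $n^{-\theta}$ with $1/2<\theta<1$ have $\kappa=0$. The step sizes $c/(n+n_0)$ have $\kappa=1/c$.

\paragraph{Exploration.}
Let $\F_t^-$ be the history just before $a_t$ is chosen, and $\F_t$ the history just after. The \term{shortfall} of the chosen action is $\ell_t=V_t(s_t)-Q_t(e_t)\ge0$. We allow any history-dependent choice rules and work on the event
\[
\G=\bigl\{\text{every pair is played infinitely often, and }\E[\ell_t\mid\F_t^-]\to0\bigr\}.
\]
This is the condition ``greedy in the limit with infinite exploration'' of \citet{singh}. Its second part holds for $\varepsilon$-greedy choice with $\varepsilon\to0$, and for Boltzmann choice with vanishing temperature.

\section{Long-Run Behavior of the Tables}

Assumptions~\ref{ass:game} and~\ref{ass:step} are in force unless stated otherwise. We first describe how the opponent distorts a player's targets, and then state the convergence theorem. Proofs are in Appendix~\ref{app:conv}.

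\subsection{Underestimation}

The \term{bias} of the target in period $t$ is $m_t=\E[Y_t\mid\F_t]-Q^*(e_t)$. It has two sources: the opponent's suboptimal actions before the player's next turn, and the player's own error at that turn.

\begin{lemma}\label{lem:bias}
For every $t$,
\[
m_t=\E\Bigl[\sum_{t<u<t^+}\Gamma_{t,u}\,g(e_u)+\Gamma_{t,t^+}\bigl(V_t(s_{t^+})-V^*(s_{t^+})\bigr)\Bigm|\F_t\Bigr].
\]
\end{lemma}

Split the error as $Q_t-Q^*=W_t+X_t$, where $W_0=0$. Whenever \eqref{eq:update} is applied, update the two parts by
\begin{align*}
W_{t^+}(e_t)&=(1-\alpha_t)W_t(e_t)+\alpha_t\bigl(Y_t-\E[Y_t\mid\F_t]\bigr),\\
X_{t^+}(e_t)&=(1-\alpha_t)X_t(e_t)+\alpha_tm_t.
\end{align*}
Thus $W$ is averaged noise and $X$ is averaged bias. Both $|m_t|$ and $|X_t|$ are at most $2M$.

\begin{proposition}\label{prop:lower}
Almost surely on $\G$, $W_t(e)\to0$ and $\liminf_tX_t(e)\ge0$ for every $e$.
\end{proposition}

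The proposition needs no restriction on $\kappa$. It holds because the gaps in Lemma~\ref{lem:bias} are nonnegative.

\subsection{Convergence}

\begin{theorem}\label{thm:main}
Suppose that the game is discounted and $\kappa<1-\gamma$, or that it is stopping and $\kappa=0$. Then $Q_t\to Q^*$ almost surely on $\G$. In particular, from some period on, both greedy strategies are optimal at every state.
\end{theorem}

The event $\G$ is easy to secure. Call the game \term{communicating} if every state can be reached from every other, with positive probability, by some sequence of actions. The sequence may cross the end of an episode.

\begin{corollary}
In a communicating game, let each player use step sizes $n^{-\theta}$ with her own exponent $\theta\in(1/2,1)$. At the $k$th visit to a state, let the mover choose uniformly with probability $1/k$ and greedily otherwise. Then $Q_t\to Q^*$ almost surely.
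\end{corollary}

Indeed, by the conditional Borel--Cantelli lemma, every action at a state visited infinitely often is tried infinitely often. Every possible successor of that state is then visited infinitely often, so $\Prob(\G)=1$.

\paragraph{Proof Sketch.}
By Proposition~\ref{prop:lower}, only an upper bound is missing. We add up, over time, the overestimates of the pairs that are played. Summation by parts shows that $1-\kappa$ times this sum is at most the sum of the biases, up to a constant. Lemma~\ref{lem:bias} and greedy choice show that the sum of the biases is at most about $\gamma$ times the sum of the overestimates. If $1-\kappa>\gamma$, both sums are finite. The next section arranges this calculation so that noise and exploration leave no remainder that grows with time.

\section{The Inflation Account}

\subsection{Construction of the Account}

Fix $\xi\in(0,1)$. Choose $n_\xi$ such that, for all $e$ and $k\ge n_\xi$, we have $\alpha(e,k)\le\xi$ and $1/\alpha(e,k+1)-1/\alpha(e,k)\le\kappa+\xi$. Period $t$ is \term{regular} if:
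\begin{enumerate}
\item every pair has been played at least $n_\xi$ times before $t$;
\item $|W_t(e)|\le\xi$ and $X_t(e)\ge-\xi$ for every $e$;
\item $\E[\ell_t\mid\F_t^-]\le\xi^2$;
\item in the stopping case, for every $e$, the step sizes of the plays of $e$ earlier in the current episode sum to at most $\xi$.
\end{enumerate}
Fix integers $t_0<n$. Let $T$ be the first period from $t_0$ on that is not regular, and let $\T=\{t:t_0\le t<T\wedge n\}$. Whether $t\in\T$ is known before $a_t$ is chosen. A period $t\in\T$ is a \term{mistake} if $g(e_t)>0$ and $\ell_t\le\xi$, that is, if a suboptimal action is chosen almost greedily.

\begin{definition}[Inflation Account]
Let $K=4(MH+2M+1)$, and fix a threshold $\eta\ge K\xi$. For $t\in\T$, write $x_t=X_t(e_t)$ and $x_t'=(1-\alpha_t)x_t+\alpha_tm_t$. The \term{inflation} of the played entry before and after its update is
\[
y_t=\bigl(x_t-\eta h(e_t)\bigr)^+,\qquad y_t'=\bigl(x_t'-\eta h(e_t)\bigr)^+ .
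\]
Put
\[
J_t=\ind\{y_t'>0\},\qquad \hat g_t=g(e_t)\ind\{\ell_t\le\xi\},\qquad d_t=(y_t-\hat g_t)^+,
\]
and set $\hat g_t=d_t=0$ outside $\T$. The \term{credit} of period $t\in\T$ is
\[
Z_t=\sum_{t<u<t^+}\Gamma_{t,u}\,\hat g_u+\Gamma_{t,t^+}\,d_{t^+}.
\]
\end{definition}

Note that $x_t'$, $y_t'$ and $J_t$ are $\F_t$-measurable. The account has two properties.

\begin{lemma}\label{lem:account}
\begin{enumerate}
\item If $t\in\T$ is not a mistake, then $\hat g_t=0$ and $d_t=y_t$. If it is a mistake, then $y_t\ge\Delta-2\eta H$ and $\hat g_t+d_t\le y_t+2\eta H$.
\item There is a constant $C$, independent of $n$ and $\eta$, such that
\[
\E\sum_{t\in\T}\Bigl(y_t-J_tZ_t+\frac\eta2J_t\Bigr)\le C+(\kappa+\xi)\,\E\min\Bigl\{\sum_{t\in\T}y_t,\ 2M\sum_{t\in\T}J_t\Bigr\}.
\]
\end{enumerate}
\end{lemma}

\subsection{Interpretation of the Account}

Part (i) splits the inflation of the played entry in two. The piece $\hat g_t$ is what a bad action needs in order to look as good as the best one. It is credited to the \emph{opponent's} last move. The piece $d_t$ is the player's overestimate of the state. It is credited to \emph{her own} last move. Each piece is credited at most once. One player's inflation can therefore grow, but only by drawing on the other's.

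The threshold is what allows arbitrary visit frequencies. Without it, noise and exploration would add a small error in every period, and the errors from frequently visited states would swamp the information about rare ones. With it, these errors count only when an entry is above its threshold, and there the term $\eta J_t/2$ more than covers them.

\subsection{The Role of Discounting}

In a discounted game, each transfer loses at least the fraction $1-\gamma$. In a stopping game, transfers lose nothing, and we must find the loss elsewhere. Trace the opponent's moves backward from a mistake. If one of her entries stays below the threshold, its credit produces no inflation and is lost. If all are above it, then so is her first entry of the episode, and that inflation has no earlier move to go to. For a single threshold the loss may be too small. We use $2N+1$ thresholds, and show that one of them always produces a loss large enough to pay for the mistake.

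\section{Failure under Long Memory}

\subsection{A Three-State Game}

Player 1 moves at state $0$, and player 2 at states $1$ and $2$. At every state the mover may \term{wait}, which is free and leaves the state unchanged. The other actions, called \term{moves}, require a payment to the opponent. For $j\in\{1,2\}$ they are as follows.
\begin{center}
\begin{tabular}{lccc}
\toprule
Move & From & To & Cost\\
\midrule
$f_j$ (forward) & $0$ & $j$ & $2$\\
$c_j$ (cross) & $j$ & $3-j$ & $2$\\
$r_j$ (return) & $j$ & $0$ & $1$\\
\bottomrule
\end{tabular}
\end{center}
Let $\Gamma_t=\gamma$ throughout. The value is zero, and waiting is the only optimal action.

Play starts at state $0$ with $Q_0=0$. In period $t$ the mover chooses uniformly among her three actions with probability $\varepsilon_t$. Otherwise she chooses greedily, breaking ties in favor of waiting. We take any nonincreasing $\varepsilon_t\in(0,1]$ with $\sum_t\varepsilon_t=\infty$ and $\sum_t\varepsilon_t^2<\infty$, for example $\varepsilon_t=1/(t+1)$.

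\begin{theorem}\label{thm:fail}
There is an absolute constant $C_0$ with the following property. In the game above, let
\[
\alpha(e,n)=\frac1{1+\kappa(n-1)},\qquad C_0(1-\gamma)\le\kappa\le1 .
\]
Then, with positive probability, $\G$ occurs, player 2's greedy strategy is suboptimal in all but finitely many periods, and
\[
\limsup_{t\to\infty}\|Q_t-Q^*\|_\infty\ge\frac{1}{1000(1-\gamma)} .
\]
\end{theorem}

The case $\kappa=1$ is the sample average, which therefore fails when $\gamma$ is close to one. Theorems~\ref{thm:main} and~\ref{thm:fail} place the critical retention index between $1-\gamma$ and $C_0(1-\gamma)$. We do not determine the exact constant.

\subsection{How the Inflation Survives}

Suppose that player 2 greatly overrates $r_2$. Exploration teaches him to reach it by $c_1$, and teaches player 1 that the cycle $f_1,c_1,r_2$ earns her about one unit per lap. The cycle runs until his inflation is spent, and by then she greatly overrates $f_1$. He next discovers the shorter cycle $f_1,r_1$, which earns \emph{him} about one unit per lap. When her inflation is spent, he greatly overrates $r_1$. This is the initial situation with states $1$ and $2$ exchanged.

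In each cycle, the winner's entry has been used far less often than the loser's inflated entry. It has the larger step size, so it rises by more than the other falls. Appendix~\ref{app:fail} shows that this more than makes up for discounting.

\section{Applications}\label{sec:app}

This section treats three other common forms of Q-learning. The proofs are in Appendix~\ref{app:app}.

\subsection{Updating in Every Period}

In the usual notation for Markov games, the player who is not moving has a single dummy action and keeps an entry for it. After every period, each player updates her entry toward her payoff plus $\Gamma_t$ times her largest entry at $s_{t+1}$. Let the dummy entries have step sizes as in Assumption~\ref{ass:step}, and include them in $\kappa$.

\begin{corollary}\label{cor:every}
Theorem~\ref{thm:main} holds for this rule, with $\kappa<1-\sqrt\gamma$ in the discounted case and $\kappa=0$ in the stopping case.
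\end{corollary}

\subsection{Calendar-Time Step Sizes}

The example relies on different entries having different step sizes. A common schedule removes the need for a condition involving $\gamma$.

\begin{proposition}\label{prop:calendar}
In a discounted game, replace Assumption~\ref{ass:step} by a deterministic nonincreasing sequence $\alpha_t\in(0,1]$ with $\sum_t\alpha_t^2<\infty$ and $\alpha_{t+1}/\alpha_t\to1$. Then $Q_t\to Q^*$ almost surely on the part of $\G$ where $\sum_{t:e_t=e}\alpha_t=\infty$ for every $e$.
\end{proposition}

\subsection{Constant Step Sizes}

With optimistic initial values, the same accounting bounds the cost of suboptimal actions over a finite horizon. No assumption on which states are visited is needed.

\begin{proposition}\label{prop:finite}
In a discounted game, let both players use a constant step size $\alpha\in(0,1]$ and $\varepsilon$-greedy choice with a constant $\varepsilon\in[0,1]$. If $Q_0\ge Q^*$, then for every $n\ge1$,
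\[
\frac1n\,\E\sum_{t<n}g(e_t)\le\frac{2M}{1-\gamma}\Bigl(\frac N{\alpha n}+\varepsilon+\alpha\Bigr)+\frac{M}{(1-\gamma)^2}\Bigl(\frac4n+\sqrt{2\alpha\log(2Nn)}\Bigr).
\]
\end{proposition}

For $n\ge N$, take $\alpha=(N/n)^{2/3}$ and $\varepsilon\le(N/n)^{1/3}$. The bound is then of order $M(1-\gamma)^{-2}(N/n)^{1/3}$, up to a logarithmic factor.

\newpage
\newpage
\appendix

\section{Proofs of the Convergence Results}\label{app:conv}

The definition of $h$ gives
\begin{equation}\label{eq:h}
\E\Bigl[\sum_{u\ge t}\Gamma_{t,u}\Bigm|\F_t\Bigr]\le H,\qquad
\E\bigl[\Gamma_{t,t^+}\bar h(s_{t^+})\mid\F_t\bigr]\le h(e_t)-1 .
\end{equation}
For the second inequality, follow the actual play until $t^+$ and maximize the expected discounted duration from then on. Period $t$ itself contributes $1$.

\subsection{Proofs of Lemma~\ref{lem:bias} and Proposition~\ref{prop:lower}}

\begin{proof}[Proof of Lemma~\ref{lem:bias}]
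Fix $t$ and write $\sigma=\sigma(s_t)$. For $k>t$, put
\[
A_k=\sigma\sum_{u=t}^{k-1}\Gamma_{t,u}R_u+\sigma\Gamma_{t,k}v(s_k)-\sum_{t<u<k}\Gamma_{t,u}g(e_u).
\]
Then $\E[A_{t+1}\mid\F_t]=Q^*(e_t)$. If $t<k<t^+$, the opponent moves in period $k$, so
\[
\E[A_{k+1}-A_k\mid\F_k]=\Gamma_{t,k}\bigl(-Q^*(e_k)+V^*(s_k)-g(e_k)\bigr)=0 .
\]
Hence $\E[A_{k\wedge t^+}\mid\F_t]=Q^*(e_t)$ for every $k>t$. The first two terms of $A_k$ are together bounded by $M$, the last sum is monotone in $k$, and $\Gamma_{t,k}\to0$ almost surely. Letting $k\to\infty$ gives $\E[A_{t^+}\mid\F_t]=Q^*(e_t)$. Subtract this from the conditional expectation of \eqref{eq:target}, using $\sigma v(s_{t^+})=V^*(s_{t^+})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Fix $e$, and let $t_1<t_2<\cdots$ be its plays. Put $\zeta_k=Y_{t_k}-\E[Y_{t_k}\mid\F_{t_k}]$, or $\zeta_k=0$ if $t_k=\infty$. Since $t_k^+\le t_{k+1}$, the variable $\zeta_k$ is $\F_{t_{k+1}}$-measurable. So the $\zeta_k$ are bounded martingale differences, and $\sum_k\alpha(e,k)\zeta_k$ converges almost surely. As $\sum_k\alpha(e,k)=\infty$, Kronecker's lemma gives $W_t(e)\to0$ on $\G$.

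Now let $-b=\liminf_t\min_eX_t(e)/h(e)$, and suppose that $b>0$. For any $b'>b$, eventually $Q_t-Q^*\ge-b'h$, and hence $V_t-V^*\ge-b'\bar h$. Lemma~\ref{lem:bias} and \eqref{eq:h} then give
\[
m_t\ge-b'\bigl(h(e_t)-1\bigr)\ge-b'(1-1/H)\,h(e_t).
\]
Each $X_t(e)$ averages these biases with step sizes of infinite sum. Therefore $b\le b'(1-1/H)$, which is false for $b'$ close to $b$.
\end{proof}

\begin{claim}\label{cl:regular}
For each $\xi$, almost surely on $\G$, all sufficiently late periods are regular.
\end{claim}

\begin{proof}
Only condition (iv) remains to be checked. Fix $e$, and let $L_k$ be the number of periods from the $k$th play of $e$ to the end of that episode, inclusive, or zero if there is no such play. From any period, the expected remaining length of the episode is at most $H$. Since $L_k^2\le2\sum_{0\le i<L_k}(L_k-i)$, we get $\E L_k^2\le2H^2$. Thus $\sum_k\alpha(e,k)^2L_k^2<\infty$ almost surely, and $\alpha(e,k)L_k\to0$. If the first play of $e$ in an episode is its $k$th overall, the step sizes of $e$ in that episode sum to at most $\alpha(e,k)L_k$.
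\end{proof}

\subsection{Proof of Lemma~\ref{lem:account}}

\begin{proof}
\emph{Part (i).} The first statement is immediate. At a mistake, regularity gives $V_t(s_t)\ge V^*(s_t)-2\xi$. Hence $Q_t(e_t)\ge V^*(s_t)-3\xi$ and $x_t\ge g(e_t)-4\xi$. As $4\xi\le\eta$, we get $y_t\ge\hat g_t-2\eta H$. Both assertions follow, since $\hat g_t\ge\Delta$ and $\hat g_t+d_t=\max\{\hat g_t,y_t\}$.

\emph{Part (ii), Step 1: bounding the bias.} For $t\in\T$, let $B_t=\{t^+\ge T\wedge n\}$ and $p_t=\Prob(B_t\mid\F_t)$. For each player, $B_t$ occurs for at most one of her periods in $\T$. Hence $\E\sum_{t\in\T}p_t\le2$. For $u\in\T$, Markov's inequality gives $\Prob(\ell_u>\xi\mid\F_u^-)\le\xi$. We divide the expression in Lemma~\ref{lem:bias} into three parts.

First, the gap terms with $u\in\T$ contribute at most
\[
\E\Bigl[\sum_{t<u<t^+}\Gamma_{t,u}\hat g_u\Bigm|\F_t\Bigr]+2MH\xi .
\]

Second, on $B_t$ there remain the gap terms with $u\ge T\wedge n$ and the final term. The event $B_t$ is known in period $T\wedge n$. By \eqref{eq:h}, applied in that period, these terms contribute at most $(2MH+2M)p_t\le4MHp_t$.

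Third, consider the final term off $B_t$, where $u=t^+\in\T$. Between $t$ and $u$ the player's table changes by at most $2M\xi$, so $V_t(s_u)\le V_u(s_u)+2M\xi$. If $\ell_u\le\xi$, then
\[
V_u(s_u)-V^*(s_u)=x_u+W_u(e_u)+\ell_u-\hat g_u\le d_u+\eta\bar h(s_u)+2\xi .
\]
If $\ell_u>\xi$, which has conditional probability at most $\xi$, the left side is at most $2M$. By \eqref{eq:h}, this part contributes at most
\[
\E[\Gamma_{t,t^+}d_{t^+}\mid\F_t]+\eta\bigl(h(e_t)-1\bigr)+(4M+2)\xi .
\]

Since $(2MH+4M+2)\xi=K\xi/2\le\eta/2$, the three parts give
\begin{equation}\label{eq:m}
m_t-\eta h(e_t)\le\E[Z_t\mid\F_t]-\frac\eta2+4MHp_t .
\end{equation}

\emph{Step 2: summing the updates.} Considering $J_t=0$ and $J_t=1$ separately shows that
\begin{equation}\label{eq:y}
y_t'\le(1-\alpha_t)y_t+\alpha_tJ_t\bigl(m_t-\eta h(e_t)\bigr).
\end{equation}
Equivalently, $y_t\le(y_t-y_t')/\alpha_t+J_t(m_t-\eta h(e_t))$. Let $t_1<\dots<t_k$ be the plays of a pair $e$ in $\T$. Then $y_{t_{i+1}}=y_{t_i}'$ and $\alpha_{t_1}\ge\alpha(e,t_0+1)$. Summation by parts gives
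\[
\sum_{i=1}^k\frac{y_{t_i}-y_{t_i}'}{\alpha_{t_i}}\le\frac{2M}{\alpha(e,t_0+1)}+(\kappa+\xi)\sum_{i<k}y_{t_i}' .
\]
The last sum is at most $\sum_iy_{t_i}$, and also at most $2M\sum_iJ_{t_i}$. Sum over $e$, insert \eqref{eq:m}, and take expectations. Since $J_t\ind\{t\in\T\}$ is $\F_t$-measurable, part (ii) follows with $C=8MH+\sum_e2M/\alpha(e,t_0+1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Proposition~\ref{prop:lower} and Claim~\ref{cl:regular}, it suffices to prove the following for all sufficiently small $\eta>0$, with $\xi=\eta/K$, and for every $t_0$:
\begin{equation}\label{eq:goal}
\limsup_{t\to\infty}\max_eX_t(e)\le\eta H\quad\text{almost surely on }\G\cap\{T=\infty\}.
\end{equation}
One then takes the union over $t_0$ and lets $\eta\to0$ along a sequence.

\paragraph{Discounted games.}
Take $\eta\le\Delta/(4H)$. By Lemma~\ref{lem:account}(i),
\begin{equation}\label{eq:ratio}
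\hat g_u+d_u\le(1+4\eta H/\Delta)\,y_u\qquad(u\in\T).
\end{equation}
The term $\hat g_u$ can occur in $Z_t$ only if $t$ is the other player's last move before $u$. The term $d_u$ can occur only if $t^+=u$. In both cases the coefficient is at most $\gamma$. Hence $\sum_{\T}Z_t\le\gamma(1+4\eta H/\Delta)\sum_{\T}y_t$, and Lemma~\ref{lem:account}(ii) gives
\[
\bigl(1-\kappa-\xi-\gamma(1+4\eta H/\Delta)\bigr)\,\E\sum_{t\in\T}y_t\le C .
\]
The coefficient is positive for small $\eta$. Letting $n\to\infty$ shows that $\sum_{t_0\le t<T}y_t<\infty$ almost surely. On $\G\cap\{T=\infty\}$, therefore, $y_t\to0$. Every value that $X(e)$ takes is its value at a play of $e$, so \eqref{eq:goal} follows.

\paragraph{Stopping games.}
Put $L=2N+1$, $\rho=2H^2L+1$, and $\eta_j=(1+\rho)^{j-1}\eta$ for $j=1,\dots,L+1$. Take $\eta$ so small that $\eta_{L+1}\le\Delta$. We run the account at each threshold $\eta_j$, $j\le L$, and mark its variables with a superscript $j$. The set $\T$, the mistakes and $\hat g$ do not depend on $j$.

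Let $I$ be the intersection of an episode with $\T$, and define its surplus by
\[
P_j(I)=\sum_{t\in I}\bigl(\hat g_t+d_t^j-J_t^jZ_t^j\bigr).
\]
For $t\in I$, the credit $Z_t^j$ is a sum of terms $\hat g_u$ and $d_u^j$ with $u\in I$, and each such term occurs in at most one credit. Thus $P_j(I)$ equals the sum of the credits with $J_t^j=0$, plus the terms that occur in no credit. In particular, $P_j(I)\ge0$.

\begin{claim}\label{cl:surplus}
If $I$ contains a mistake, then $P_j(I)\ge\rho\eta_j$ for some $j\le L$.
\end{claim}

\begin{proof}
Fix $e$. By regularity, the step sizes of its plays in $I$ sum to at most $2\xi$. Since $|x_t'-x_t|\le4M\alpha_t$, the numbers $x_t/h(e)$ and $x_t'/h(e)$ at these plays lie in an interval of length at most $8M\xi\le\eta$. Each band $(\eta_j,\eta_{j+1}]$ is longer than $\eta$, so this interval meets at most two bands. There are $N$ pairs and $2N+1$ bands. Choose $j$ such that the $j$th band meets none of the intervals.

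Every $t\in I$ is then of one of two kinds. It is \emph{low} if $x_t,x_t'\le\eta_jh(e_t)$, in which case $J_t^j=0$. It is \emph{high} if $x_t>\eta_{j+1}h(e_t)$, in which case $y_t^j\ge\rho\eta_j$.

Let $u$ be the first mistake in $I$, so that $\hat g_u\ge\Delta\ge\rho\eta_j$. Let $t_1<\dots<t_k$ be the other player's periods in $I$ before $u$. If $k=0$, then $\hat g_u$ occurs in no credit, and we are done. Otherwise, none of these periods is a mistake, so $d^j_{t_i}=y^j_{t_i}$. Moreover,
\[
Z^j_{t_k}\ge\hat g_u,\qquad Z^j_{t_i}\ge y^j_{t_{i+1}}\quad(i<k).
\]
If some $t_i$ is low, the last low one has $J^j_{t_i}=0$ and $Z^j_{t_i}\ge\rho\eta_j$. If all are high, then $d^j_{t_1}\ge\rho\eta_j$, and this term occurs in no credit.
\end{proof}

Let $\nu$ be the number of sets $I$ that contain a mistake. From the first mistake in $I$, the expected remaining length of the episode is at most $H$. The expected number of mistakes is therefore at most $H\,\E\nu$. Since $\kappa=0$ and $2M\xi\le\eta_j/4$, the two parts of Lemma~\ref{lem:account} give
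\begin{equation}\label{eq:surplus}
\E\sum_IP_j(I)+\frac{\eta_j}4\,\E\sum_{t\in\T}J_t^j\le C+2\eta_jH^2\,\E\nu .
\end{equation}
Divide by $\eta_j$, sum over $j\le L$, and use Claim~\ref{cl:surplus}. This gives $\rho\,\E\nu\le LC/\eta+2H^2L\,\E\nu$, so $\E\nu\le LC/\eta$. By \eqref{eq:surplus} with $j=1$, the expectation of $\sum_{\T}J_t^1$ is bounded uniformly in $n$. Almost surely on $\{T=\infty\}$, then, $J_t^1=0$ for all large $t$. This proves \eqref{eq:goal} and the theorem. \qed

\section{Proof of Theorem~\ref{thm:fail}}\label{app:fail}

\subsection{Preliminaries}

Put
\[
\tau=\frac1{1000(1-\gamma)},\qquad \Lambda=e^{\kappa\tau},\qquad M=\frac2{1-\gamma}=2000\tau .
\]
By taking $C_0$ large, we ensure that $\gamma\ge0.999$ and that $\tau$ and $\Lambda$ exceed any absolute constant needed below. The notation $O(\cdot)$ hides absolute constants only. We also use
\[
D=e^{M+1},\qquad D_1=4\cdot3^{4M+1}D,\qquad D_2=13DD_1/\kappa .
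\]

Let $\mu(e)$ be the reciprocal of the step size that the next update of $e$ will use. Each update adds $\kappa\le1$ to it. If consecutive updates take it from $\mu_0$ to $\mu_1$, their step sizes satisfy
\begin{equation}\label{eq:clock}
\kappa^{-1}\log(\mu_1/\mu_0)\le\sum\alpha\le\kappa^{-1}\log(\mu_1/\mu_0)+1 .
\end{equation}
After $k$ updates, the old value of the entry has weight at most $\mu_0/(\mu_0+k)$. This gives the \term{sign rule}: an entry in $[-2,3]$ is positive after $\lceil7\mu_0\rceil$ updates with targets at least $1/2$, and negative after as many with targets at most $-1/2$.

Give each state its own sequence of fair coins. An exploring player waits with probability $1/3$, and otherwise makes the move selected by the next unused coin of the state. This representation is used from a period $t_0$ on. For a large number $U_0$, call the coins \term{balanced} if, in each sequence and for each $k\ge U_0$, every block of $k$ consecutive coins starting at a position at most $D_2k$ shows each side at least $k/3$ times. By Hoeffding's inequality, this fails with probability at most $\sum_{k\ge U_0}6D_2ke^{-k/18}$, which is below $1/2$ for large $U_0$.

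A state is \term{idle} if the entries of both its moves are nonpositive, and \term{active} otherwise. Choose $k_0$ with $\gamma^{k_0}M\le0.01$. A period $t\ge t_0$ is \term{sensitive} if the current state is active, or if $t$ is among the first $k_0$ periods of a stay at an idle state. The run is \term{clean} as long as no exploration has occurred in a sensitive period.

The entries for waiting will be zero at $t_0$. In a clean run, players wait only at idle states, so these entries remain zero. Hence $V\ge0$, and all entries are at least $-2$. An active state is left at once, greedily. A stay at an idle state lasts at least $k_0$ periods and ends, almost surely, with a move chosen by a coin. We need the following targets.
\begin{center}
\begin{tabular}{ll}
\toprule
Move & Target\\
\midrule
any move into an idle state of the opponent & at most $-0.99$\\
$c_1$ & $-2+\gamma V(2)$\\
$r_j$, followed at once by $f_1$ & $-1+2\gamma+\gamma^2V(1)$\\
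$f_j$, followed at once by $r_j$ & $-2+\gamma+\gamma^2V(0)$\\
$f_1$, followed at once by $c_1$ and $r_2$ & $-2+2\gamma+\gamma^2+\gamma^3V(0)$\\
\bottomrule
\end{tabular}
\end{center}

Suppose that a positive entry $q$ is repeatedly updated toward $-1+2\gamma+\gamma^2q$, or toward $-2+2\gamma+\gamma^2+\gamma^3q$. Both targets are increasing in $q$ and exceed $q$ by at least $0.99$ on $[0,2\tau]$. By \eqref{eq:clock}, we obtain the \term{growth rule}: once the $\mu$ of the entry has been multiplied by at least $\Lambda^b$, the entry is at least $\min\{2\tau,0.99b\tau\}$.

\subsection{One Round}

A \term{position of scale $U$} is a moment at state $0$, with player 2's update of $r_2$ pending, at which
\begin{gather*}
Q(f_1),\,Q(f_2),\,Q(c_1),\,Q(c_2)\le0,\qquad Q(r_1)\le3,\qquad Q(r_2)\ge\tau,\\
\mu(f_1),\,\mu(c_1),\,\mu(r_1)\le U,\qquad \Lambda U\le\mu(r_2)\le DU,\qquad \mu(e)\le2\mu(r_2)\ \text{ for every move }e.
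\end{gather*}
A \term{mirrored position} is the same with the indices $1$ and $2$ exchanged.

\begin{lemma}\label{lem:round}
Let $U_0$ be sufficiently large and the coins balanced. From a position of scale $U\ge U_0$, a clean run reaches a mirrored position of scale $U'\in[U,D_1U]$, at which $Q(r_2)\ge1/2$ and $\mu(r_2)\ge U'/2$. Throughout this round $Q(r_2)>0$. The round includes the moves $f_1,c_1,r_1,r_2$, and waits at states $0$ and $1$.
\end{lemma}

\begin{proof}
The bounds below keep $\mu(e)\le2DD_1U$ for every move $e$, stage by stage. A move has been played at most $\mu(e)/\kappa$ times. So the next unused coin always has position at most $D_2U$, and balance applies to every block of at least $U$ coins starting there.

\emph{Stages 1--3.} In these stages state $0$ is idle, and its coins choose between $f_1$ and $f_2$. We argue under the condition $Q(r_2)\ge0.9\tau$ and verify it afterwards. Under it, state $2$ is always left at once by $r_2$. The targets of $f_2$ are then negative, and $Q(f_2)$ stays nonpositive.

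Stage 1 lasts while $Q(r_1)>0$. Each $f_1$ is followed at once by $r_1$. The targets of $f_1$ are negative, and those of $r_1$ are at most $-0.99$. By the sign rule and balance, the stage takes $O(U)$ moves.

Stage 2 lasts until $Q(c_1)>0$. State $1$ is idle, and its coins choose between $r_1$ and $c_1$. The targets of $f_1$ and $r_1$ are negative. Those of $c_1$ are at least $-2+0.9\gamma\tau\ge1/2$. The stage takes $O(U)$ moves.

Stage 3 lasts until $Q(f_1)>0$. Each $f_1$ is now followed at once by $c_1$ and $r_2$, so its target is at least $0.99$. The targets of $c_1$ remain positive. Since $\mu(f_1)=O(U)$, this stage also takes $O(U)$ moves.

In $O(U)$ moves, $Q(r_2)$ changes by at most $2M\cdot O(U)/(\Lambda U)=O(\tau/\Lambda)$. For large $\Lambda$, the condition $Q(r_2)\ge0.9\tau$ therefore holds throughout. At the end, $\mu(f_1)$, $\mu(c_1)$ and $\mu(r_1)$ are $O(U)$.

\emph{Stage 4: the long cycle.} Play now repeats the lap $f_1,c_1,r_2$, until it returns to state $0$ with $Q(c_1)\le0$. The entry $Q(f_1)$ stays positive, and $Q(r_2)$ stays at least $0.99$. Write $r=Q(r_2)$ and $c=Q(c_1)$. One lap changes them to
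\[
r'=r+\frac{-1+2\gamma+\gamma^2c-r}{\mu(r_2)},\qquad c'=c+\frac{-2+\gamma r'-c}{\mu(c_1)} .
\]
Let $n_4$ be the number of laps, and $\mu_*$ the value of $\mu(r_2)$ at the start of the stage. Then $\Lambda U\le\mu_*\le2DU$.

We first bound $n_4$ from above. Let $\phi=\max\{c,r-3/2\}>0$ at the start of some lap. For the rest of the stage, the targets of $c$ are at most $\phi-1/2$, and those of $r$ are at most $\phi+1$. After $\lceil\mu(r_2)\rceil$ further laps, both old values have weight at most $1/2$, so the maximum has fallen by at least $1/4$. Such a block of laps at most triples $\mu(r_2)$. The stage ends within $4M+1$ blocks, and hence $\kappa n_4\le3^{4M+1}\mu_*$.

For a lower bound, put $\lambda=\mu(c_1)/\mu(r_2)\le1$. It is nondecreasing from lap to lap. For large $U_0$,
\[
(r'+\lambda c')-(r+\lambda c)=\frac{-3+2\gamma-(1-\gamma^2)c-(1-\gamma)r+\gamma(r'-r)}{\mu(r_2)}\ge-\frac{7.1}{\mu(r_2)},
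\]
where we used $c,r\le M$ and $|r'-r|\le2M/\mu(r_2)$. Raising $\lambda$ between laps does not lower $r+\lambda c$, because $c>0$. This quantity is initially at least $0.9\tau$. In the last lap, $c>0\ge c'$ forces $-2+\gamma r'\le0$. So the stage ends with $Q(r_2)\le2/\gamma$, and $r'+\lambda c'\le2/\gamma$. The step sizes of $r_2$ in the stage therefore sum to at least $(0.9\tau-2/\gamma)/7.1\ge\tau/10+1$. By \eqref{eq:clock},
\begin{equation}\label{eq:n4}
\kappa n_4\ge(\Lambda^{0.1}-1)\mu_*\ge(\Lambda^{0.1}-1)\Lambda U .
\end{equation}
Thus $\mu(f_1)$, which was $O(U)$, has been multiplied by at least $\Lambda^{1.09}$. The growth rule gives $Q(f_1)\ge1.07\tau$.

\emph{Stage 5.} This stage lasts until $Q(r_1)>0$. State $1$ is idle, and as long as $Q(f_1)>0$, state $0$ is left at once by $f_1$. The targets of $r_1$ and $r_2$ equal $2\gamma-1\in[0.99,1]$. Hence $Q(r_2)$ stays in $[0.99,2/\gamma]$. The targets of $c_1$ are then nonpositive, so $Q(c_1)$ stays nonpositive. By the sign rule and balance, the stage takes $O(U)$ moves. These change $Q(f_1)$ by $O(\tau/\Lambda)$, so it stays at least $1.06\tau$.

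Put $U'=2\kappa n_4$, which lies in $[U,D_1U]$. At the end of the stage, \eqref{eq:n4} shows that every move has $\mu(e)\le2\mu_*+O(U)+\kappa n_4\le U'$. Moreover, $\mu(f_1)$ and $\mu(r_2)$ are at least $U'/2$, while $\mu(r_1)=O(U)$.

\emph{Stage 6: the short cycle.} Play now alternates $r_1$ and $f_1$, until it arrives at state $0$ with $Q(f_1)\le0$. Let $n_6$ be the number of updates of $f_1$. The entry $r_1$ is updated $n_6-1$ times, and one update is left pending.

When $Q(f_1)=q>0$, its target is $-2+\gamma+\gamma^2q$. This is at most $q-1$, and it is at least $q-1.01$ if $q\le2\tau$. The updated entry is nondecreasing in $q$. The step sizes of $f_1$ in this stage therefore sum to at most $M+1$, and to at least $1.06\tau/1.01\ge1.04\tau+1$. By \eqref{eq:clock},
\[
\Lambda U'\le(\Lambda^{1.04}-1)U'/2\le\kappa n_6\le(D-1)U' .
\]
At the end, $\Lambda U'\le\kappa n_6\le\mu(r_1)\le DU'$, and every move has $\mu(e)\le U'+\kappa n_6\le2\mu(r_1)$. By \eqref{eq:n4}, $\mu(r_1)$ has been multiplied by at least $\Lambda^2$, so the growth rule gives $Q(r_1)\ge\tau$. The entries $f_2,c_1,c_2,r_2$ are not updated in this stage. We have reached the required mirrored position.
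\end{proof}

\subsection{The Probability of a Clean Run}

Every finite path of the game has positive probability. Prescribe that play begins with many laps of $f_2,r_2$, and then waits at state $0$ until $t_0$. During the laps, $Q(f_2)$ is negative once updated, and $Q(r_2)$ tends to $(2\gamma-1)/(1-\gamma^2)>\tau$. All other entries stay zero. This produces a position of scale $U_0=\mu(r_2)/\Lambda$. We can take $U_0$ as large as we wish, and then $t_0$ as large as we wish.

Condition on this beginning and on any balanced coin sequences. While the run is clean, Lemma~\ref{lem:round} and its mirror image apply in turn. Consider a round of scale $U$ other than the first. Its Stage 1 must bring an entry from $[1/2,3]$ down to zero. The targets are at least $-1$ and the step sizes at most $2/U$, so each update lowers the entry by at most $8/U$. Each update follows its own exploration at state $0$. Hence the round contains at least $U/16$ explorations.

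At most $D_2U$ moves are made up to the end of a round of scale $U$, and scales grow by a factor of at most $D_1$ per round. Each stay at a state contains at most $k_0+1$ sensitive periods. Let $\chi_t$ indicate exploration in period $t$. It follows that there is $D_3$, depending only on $\gamma$ and $\kappa$, such that while the run is clean,
\[
\#\{\text{sensitive periods in }[t_0,t]\}\le D_3\Bigl(U_0+\sum_{u=t_0}^t\chi_u\Bigr).
\]
The $\chi_t$ are independent of each other and of the coins, and $\varepsilon_t$ is nonincreasing. Summation by parts gives
\begin{align*}
\Prob(\text{the run ceases to be clean})
&=\E\sum_{t\ge t_0}\varepsilon_t\ind\{t\text{ is sensitive and the run is clean before }t\}\\
&\le D_3\Bigl(U_0\varepsilon_{t_0}+\sum_{t\ge t_0}\varepsilon_t^2\Bigr).
\end{align*}
This is below $1/2$ for large $t_0$. With positive probability, therefore, there are infinitely many rounds. Every pair is then played infinitely often, and $\varepsilon_t\to0$, so $\G$ occurs. From $t_0$ on, $Q(r_1)$ or $Q(r_2)$ is always positive, so player 2's greedy strategy is never optimal. At the start of each round one of these entries is at least $\tau$, whereas its minimax value is $-1$. \qed

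\section{Proofs for the Applications}\label{app:app}

\begin{proof}[Proof of Corollary~\ref{cor:every}]
Let $\beta=\sqrt\gamma$ in the discounted case and $\beta=1$ in the stopping case. In front of each state $s$, insert a state $\tilde s$ that belongs to the other player. It has one action, which pays nothing, has discount factor $\beta$, and leads to $s$. An original transition to $s'$ now leads to $\tilde s'$, with the same payment and with discount factor $\Gamma_t/\beta$. After enlarging $M$, the new game satisfies Assumption~\ref{ass:game}, with $\sqrt\gamma$ in place of $\gamma$. The original pairs keep their minimax values.

Identify the entry at $\tilde s$ with $\beta$ times the dummy entry at $s$. In the new game, each player moves exactly once per original period. For an original pair, \eqref{eq:target} is the one-period target. For $\tilde s$, it is $\beta$ times the one-period target of the dummy entry. The two learning processes thus coincide, and Theorem~\ref{thm:main} applies.
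\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:calendar}]
The proof of Proposition~\ref{prop:lower} applies on the stated event. Drop condition (i) from the definition of a regular period. Instead, take $t_0$ so large that $\alpha_t\le\xi$ and $\alpha_t\le\gamma^{-1/2}\alpha_{t+1}$ for all $t\ge t_0$. Then \eqref{eq:m}, \eqref{eq:y} and \eqref{eq:ratio} remain valid. In particular,
\[
y_t'-y_t\le-\alpha_ty_t+b_t,\qquad b_t=\alpha_t\bigl(\E[Z_t\mid\F_t]+4MHp_t\bigr)\ge0 .
\]
Telescoping for each pair gives $\sum_{\T}\alpha_ty_t\le2MN+\sum_{\T}b_t$. Since $\alpha_t\Gamma_{t,u}\le\sqrt\gamma\,\alpha_u$ for $t_0\le t<u$,
\[
\E\sum_{t\in\T}b_t\le8MH+\sqrt\gamma\,(1+4\eta H/\Delta)\,\E\sum_{t\in\T}\alpha_ty_t .
\]
For small $\eta$, the expectations of $\sum_{\T}\alpha_ty_t$ and $\sum_{\T}(y_t'-y_t)^+$ are therefore bounded uniformly in $n$. Almost surely on $\{T=\infty\}$, the second bound makes the inflation of each entry converge. The first forces its limit to be zero when its step sizes have infinite sum. This gives \eqref{eq:goal} on the stated event, and we conclude as before.
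\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Let $w=\max_{t<n}\max_e|W_t(e)|$. After a fixed number of updates, $W(e)$ is a weighted sum of martingale differences, each with conditional range at most $2M$. The squared weights sum to at most $\alpha$. Hoeffding's lemma and the maximal inequality for sub-Gaussian variables give $\E w\le M\sqrt{2\alpha\log(2Nn)}$.

By Lemma~\ref{lem:bias}, $m_t\ge\gamma\min\{0,\min_e(Q_t(e)-Q^*(e))\}$. Since $X_0\ge0$, induction gives $X_t\ge-\gamma w/(1-\gamma)$ for $t<n$. Hence $\delta_t=V_t(s_t)-V^*(s_t)$ is at least $-w/(1-\gamma)$.

Telescoping \eqref{eq:update} for each pair gives $\sum_{t<n}(Q_t(e_t)-Y_t)\le2MN/\alpha$. Also $Q_t(e_t)-Q^*(e_t)=g(e_t)+\delta_t-\ell_t$, and $\E\ell_t\le2M\varepsilon$. Therefore
\[
\E\sum_{t<n}\bigl(g(e_t)+\delta_t^+\bigr)\le\frac{2MN}\alpha+2M\varepsilon n+\frac{n\,\E w}{1-\gamma}+\E\sum_{t<n}m_t .
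\]
Now apply Lemma~\ref{lem:bias}. Replacing $V_t$ by $V_{t^+}$ costs at most $2M\alpha$ per period. At most two periods $t<n$ have $t^+\ge n$, and for each of them the terms from period $n$ on total at most $2M/(1-\gamma)$. Thus
\[
\E\sum_{t<n}m_t\le\gamma\,\E\sum_{t<n}\bigl(g(e_t)+\delta_t^+\bigr)+2M\alpha n+\frac{4M}{1-\gamma}.
\]
Combine the last two displays, divide by $(1-\gamma)n$, and drop $\delta_t^+\ge0$.
\end{proof}

\end{document}
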